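\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{example}[theorem]{\it Example}
\newtheorem{algorithm}[theorem]{\bf Algorithm}
\newtheorem{remark}[theorem]{\it Remark}
\newenvironment{proof}{{\noindent\it Proof.\ }}{$\bullet$\par\vspace{4mm}}

\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\sO}{\widetilde{O}}
\newcommand{\row}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
ON THE CHARACTERISTIC IDEAL OF AN $n$--DIMENSIONAL SEQUENCE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
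Let $s$ be an $n$--dimensional sequence whose characteristic ideal $\Ann(s)$
contains a monic $f_i(X_i)$ of degree $d_i$ for $1\leq i\leq n$, and put
$D=d_1\cdots d_n$. Norton (1995) expressed $\Ann(s)$ as an ideal quotient and,
over a field, obtained a basis in $O(D^3)$ operations.

We show that over any field and for $n\geq2$, this quotient is generated by the
$f_i$ and $2m$ further polynomials, where $m=D/(d_1d_2)$, and we compute them
deterministically in $\sO(m^\omega d_1d_2+nD)$ operations. For fixed $n$, the
number of generators has the best possible order. For $n=2$ the cost is
quasi--linear in $D$: if $d_1=d_2=d$, it is $\sO(d^2)$, where the best earlier
bound known to us is $\sO(d^{\omega+1})$. A minimal lexicographic Gr\"obner basis
with $t$ elements then costs $\sO(tD)$.

There are similar results over $\Z/N\Z$, which do not use the factors of $N$.
In particular, a shortest recurrence of a $1$--dimensional linear recurring
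sequence over $\Z/N\Z$ is found in time quasi--linear in both its order and
$\log N$.

The main tool is an algorithm for the kernel of a matrix over $A[Y]/(N,g)$, where
$A$ is $\Z$ or $\F[x]$ and $g$ is monic.
\end{abstract}

\section{Introduction}

The linear recurrences satisfied by an $n$--dimensional ($n$--D) sequence $s$
form a polynomial ideal $\Ann(s)$. Finding a basis (a finite generating set) of
this ideal is a step in decoding multidimensional cyclic codes; see Sakata
(1988, 1990) and Chabanne \& Norton (1994). It also arises in computing with
zero--dimensional ideals; see Berthomieu {\em et al.} (2017) and Mourrain (2017).
For $n=1$ and a field of coefficients, the fast Euclidean algorithm solves the
problem in quasi--linear time.

Norton (1995), extending Fitzpatrick \& Norton (1990), considered
{\em eventually rectilinear} (EVR) sequences, for which $\Ann(s)$ contains a
non--constant $f_i\in R[X_i]$ for each $i$. His main result (Theorem 4.19) is
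$$\Ann(s)=\big((f_1,\ldots,f_n):\beta_0(f,s)/(X_1\cdots X_n)\big),$$
where $f=f_1\cdots f_n$ and $\beta_0(f,s)$ is the border polynomial. Over a field,
the quotient is the solution set of a linear system of size $D=d_1\cdots d_n$,
where $d_i$ is the degree of $f_i$. This gives up to $D$ generators besides the
$f_i$, in $O(D^3)$ operations (his Algorithm 4.22 and Remark 4.23).

We strengthen this as follows (Theorem~\ref{main}). Over any field, $2m$
generators besides the $f_i$ suffice, where $m=D/(d_1d_2)$. They can be found,
together with the dimension of the quotient ring, in
$$\sO(m^\omega d_1d_2+nD)$$
operations. Here $\omega$ is an exponent of matrix multiplication and $\sO$ omits
logarithmic factors. The algorithm is deterministic, does not factorise the $f_i$,
and assumes nothing about their multiple roots. For $n=2$ it is quasi--linear in
the number of terms read.

Section 2 recalls the ideal quotient and shows how to calculate modulo an element
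whose factors are unknown. Section 3 contains the kernel algorithm, on which the
rest depends. Section 4 applies it, first to $1$--D sequences over $\Z/N\Z$ and
$\F[x]/(N)$ and then to $n$--D sequences. It also treats Gr\"obner bases in two
variables and shows that the order of our bound on the number of generators cannot
be lowered.

There has been much work on this problem since 1995. The algorithms of Berthomieu
{\em et al.} (2017), Mourrain (2017), Berthomieu \& Faug\`ere (2022) and Rahkooy
(2024) rest on linear algebra, or on polynomial reductions of comparable cost.
The best deterministic bound that we know of treats {\em one} variable by fast
polynomial arithmetic, and is $\sO((D/d_1)^\omega d_1)$. It follows from the
univariate relation bases of Neiger \& Vu (2017), or from the structured nullspace
algorithm of Khichane \& Neiger (2026). For $n=2$ and $f_1=X_1^{d_1}$, a bound of
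this form is in Hyun {\em et al.} (2021). We treat {\em two} variables in this way
and gain a factor $d_2^{\omega-1}$. For fixed $n$ and $d_1=\cdots=d_n=d$, the
bounds are as follows, up to logarithmic factors.

\begin{center}
\begin{tabular}{llll}
 & $n=2$ & $n=3$ & general $n$\\ \hline
Norton (1995) & $d^6$ & $d^9$ & $d^{3n}$\\
Neiger \& Schost (2020) & $d^{2\omega}$ & $d^{3\omega}$ & $d^{n\omega}$\\
Naldi \& Neiger (2020) & $d^{\omega+2}$ & & \\
One fast variable, as above & $d^{\omega+1}$ & $d^{2\omega+1}$ & $d^{(n-1)\omega+1}$\\
Theorem~\ref{main} & $d^2$ & $d^{\omega+2}$ & $d^{(n-2)\omega+2}$\\
\end{tabular}
\end{center}

The entry for Naldi \& Neiger (2020) is their bound for bivariate Pad\'e
approximation. Several of the earlier methods return a Gr\"obner basis, which can
be much larger than the basis we compute. For $n=2$ we improve on them for that
output too: a minimal lexicographic Gr\"obner basis with $t\leq d+1$ elements costs
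$\sO(td^2)$ (Corollary~\ref{twoD}). For $n\geq3$ we do not obtain a Gr\"obner basis.

For $1$--D sequences over $\Z/N\Z$ and over chain rings, the algorithms of Reeds \&
Sloane (1985) and Kurakin (1998) are quadratic in the order $e$ of the recurrence.
Over $\F[x]/(x^d)$, Hyun {\em et al.} (2021) find a Gr\"obner basis in
$\sO(e^\omega d)$ operations, or in $\sO(d^{\omega+1}e)$ if $d=O(e)$.
Theorem~\ref{oneD} gives a basis in $\sO(de)$ and a Gr\"obner basis in $\sO(tde)$
operations, where $t\leq\min(d,e)+1$. Unless some monic recurrence is known,
however, it reads $O(e\log d)$ terms where they read $2e$.

The closest quasi--linear result is the generalised half--gcd of Moroz \& Schost
(2016), for two polynomials over $\F[x]/(x^d)$, which they use to compute truncated
resultants. They do not consider sequences. The case $n=2$, $f_1=X_1^d$ of our
theorem may well be deducible from their method, although we have not seen this
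done. Our argument is different, and covers matrices and arbitrary moduli.

Several of our ingredients are borrowed. Dividing the modulus and passing to a
residual matrix is the method of Beckermann \& Labahn (1994), carried over to
several variables by Naldi \& Neiger (2020). In their setting the number of rows
grows with the degree, because a Gr\"obner basis is maintained. That fewer
{\em generators} suffice in codimension two is classical, and goes back to the
Hilbert--Burch theorem. Our main point is that such generators can be selected
cheaply at every stage (Lemmas~\ref{theta} and~\ref{compress}).
Lemma~\ref{dynamic} adapts the dynamic evaluation of Della Dora {\em et al.}
(1985), in the directed form due to van der Hoeven \& Lecerf (2020); Dahan (2022)
extended dynamic evaluation to moduli with repeated factors. The passage to a
Gr\"obner basis in Section 4.1 is a variant of the algorithms of Dahan
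(2022, 2024), and rests on the structure found by Szekeres (1952) and Lazard (1985).

\subsection{Notation}

Rings are commutative and have an identity. Vectors are rows, and matrices act on
them from the right.

\begin{tabbing}
{\bf Notation}\hspace{1.5cm} \= {\bf Meaning}\\[2mm]
$P_n$ \> The ring $R[X_1,\ldots,X_n]$.\\
$\X^a$, $\X$ \> The monomials $X_1^{a_1}\cdots X_n^{a_n}$ and $X_1\cdots X_n$.\\
$\delta p$, $\delta_ip$ \> Degree of $p$ in $Y$, and in $X_i$.\\
$\Gamma(s)$, $\Ann(s)$ \> Generating function and characteristic ideal of $s$.\\
$\beta$ \> The polynomial $\beta_0(f,s)/\X$.\\
$A$ \> Either $\Z$ or $\F[x]$, where $\F$ is a field.\\
$\ell(N)$ \> $\log_2N$ if $A=\Z$; the degree of $N$ if $A=\F[x]$.\\
$C$ \> The ring $A[Y]/(g)$, where $g$ is monic.\\
$\row{G}$ \> The $C$--module spanned by the rows of $G$.\\
$K_L(M)$ \> The vectors $p$ over $C$ with $pM\equiv0 \bmod L$.\\
$\iota_L(M)$ \> The index of $K_L(M)$, an element of $A$.
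\end{tabbing}

\section{Preliminaries}

\subsection{Sequences and the border polynomial}

We use the conventions of Norton (1995). Inequalities in $\Z^n$ are componentwise.
An $n$--D sequence over $R$ is a family $s=(s_a)_{a\leq0}$ of elements of $R$. The
ring $P_n$ acts by $(\X^b\circ s)_a=s_{a-b}$, and
$\Ann(s)=\{p\in P_n:p\circ s=0\}$. The generating function
$\Gamma(s)=\sum_{a\leq0}s_a\X^a$ lies in the ring of Laurent series in
$X_1^{-1},\ldots,X_n^{-1}$. For $p\in P_n$, the part of $p\Gamma(s)$ with exponents
$a\leq0$ is $\Gamma(p\circ s)$.

Let $f_i\in\Ann(s)\cap R[X_i]$ be monic of degree $d_i\geq1$ for $1\leq i\leq n$, and
put $f=\prod f_i$ and $D=\prod d_i$. The {\em border polynomial} $\beta_0(f,s)$ is
the part of $f\Gamma(s)$ in which $1\leq a_i\leq d_i$ for all $i$. We write
$\beta=\beta_0(f,s)/\X$. The next result is the monic case of Norton (1995),
Theorems 4.9 and 4.19; we include a short proof.

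\begin{proposition}\label{quotient}
$f\Gamma(s)=\X\beta$ and $\Ann(s)=((f_1,\ldots,f_n):\beta)$.
\end{proposition}

\begin{proof}
Every exponent $a$ of $f_i\Gamma(s)$ has $a_j\leq0$ for $j\neq i$. Since
$f_i\circ s=0$, it must have $a_i\geq1$. Multiplying by the other $f_j$ preserves
this, so $f\Gamma(s)=\X\beta$.

As $f_i$ is monic, $1/f_i$ is a series in $X_i^{-1}$ of degree $-d_i$. For
$p\in P_n$, write $p\beta=\rho+\sum u_if_i$, where the remainder $\rho$ is uniquely
determined by $\delta_i\rho<d_i$ for all $i$. Then
$$p\Gamma(s)=\X\rho/f+\sum_{i=1}^n\X u_i\Big/\prod_{j\neq i}f_j.$$
The exponents of the first term satisfy $a\leq0$, and those of the $i^{th}$ summand
satisfy $a_i\geq1$. Hence $\Gamma(p\circ s)=\X\rho/f$, which vanishes if and only if
$\rho=0$.
\end{proof}

\begin{remark}\rm
Norton's theorem is stated for arbitrary non--constant $f_i$, but some restriction
is needed when $R$ has zero divisors. If $R=\Z/4\Z$, $n=1$, every term of $s$ is $2$
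and $f=2X_1$, then $\beta=0$ although $1\notin\Ann(s)$. Over a field, taking the
$f_i$ monic loses nothing.
\end{remark}

Only the $D$ terms $s_a$ with $-d_i<a_i\leq0$ for all $i$ contribute to $\beta$; we
call this set of indices the {\em box}. Multiplying successively by
$f_1,\ldots,f_n$, and keeping only the positive powers of $X_i$ at stage $i$, we
obtain $\beta$ in $\sO(nD)$ operations in $R$.

\subsection{Moduli and costs}

From now on $A$ is $\Z$ or $\F[x]$. A {\em modulus} is a positive integer or a monic
element of $\F[x]$, and gcds in $A$ are taken to be moduli. We have
$\ell(NN')=\ell(N)+\ell(N')$, and $\ell(N)\geq1$ if $N\neq1$.

An {\em operation} is a bit operation if $A=\Z$, and an arithmetic operation or zero
test in $\F$ if $A=\F[x]$. We fix $2<\omega\leq3$ such that $\mu\times\mu$ matrices
over any $A$--algebra can be multiplied in $O(\mu^\omega)$ ring operations. One may
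take $\omega<2.38$ (Coppersmith \& Winograd (1990)), or any later bound valid over
$A$. The notation $\sO$ hides a polynomial in the logarithms of the size parameters.

The following have quasi--linear cost (von zur Gathen \& Gerhard (2013), Chapters
8--11): arithmetic and extended gcds in $A$; multiplication, and division by a monic
polynomial, in $(A/(N))[Y]$; reduction modulo several coprime moduli at once; and
Chinese remaindering. For $w\mid N$, the {\em $w$--part} of $N$ is $\gcd(N,w^j)$,
where $j\geq\ell(N)$. Repeated squaring modulo $N$ finds it in $\sO(\ell(N))$
operations.

\begin{definition}
A {\em cover} of $N\neq1$ is a list of pairwise coprime divisors
$w_1,\ldots,w_k\neq1$ of $N$ such that every prime factor of $N$ divides some $w_i$.
\end{definition}

The product $h$ of a cover divides $N$, and $N$ divides a power of $h$. The
$w_i$--parts of $N$ have product $N$, and by repeatedly halving the list we can find
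all of them in $\sO(\ell(N))$ operations.

\begin{lemma}\label{halve}
Suppose that $h\mid N$ and that $N$ divides a power of $h$. In $\sO(\ell(N))$
operations we can write $N=hN_1N_2$ with $\ell(N_1),\ell(N_2)\leq\ell(N)/2$.
\end{lemma}

\begin{proof}
Put $H_j=\gcd(N/h,h^j)$ and $j_0=\lceil\ell(N)\rceil$. Then $H_0=1$, $H_{j_0}=N/h$
and $H_j\mid H_{j+1}\mid hH_j$. Find by bisection the largest $j\leq j_0$ with
$\ell(H_j)\leq\ell(N)/2$, and take $N_1=H_j$, $N_2=N/(hH_j)$. If $j=j_0$ then
$N_2=1$. Otherwise $\ell(hH_j)\geq\ell(H_{j+1})>\ell(N)/2$, so
$\ell(N_2)<\ell(N)/2$.
\end{proof}

\subsection{Calculating without factorisation}

A {\em field program} is a deterministic program which can be run over each residue
field of $A$, and whose steps are ring operations, zero tests, and inversions of
elements already tested to be non--zero. A {\em clean run} over $A/(w)$, $w\neq1$, is
an execution in which every tested element is either zero or a unit, and the branch
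is chosen accordingly. It reduces to an ordinary run modulo each prime factor of $w$.

\begin{lemma}\label{dynamic}
Let $N\neq1$. Suppose that a field program is given at most $\tau$ inputs in $A/(N)$,
and takes at most $\tau$ steps on their reductions modulo any prime factor of $N$.
In $\sO(\tau\ell(N))$ operations we can find a cover of $N$ and, for each member $w$,
the output of a clean run over $A/(w)$.
\end{lemma}

\begin{proof}
We calculate modulo a divisor $N'$ of $N$, initially $N$ itself, reducing operands
when they are used. To test an element $a$, compute $u=\gcd(a,N')$. If
$\ell(u)\leq\ell(N)/2$, put $v=u$ and answer ``non--zero''. Otherwise put $v=N'/u$
and answer ``zero''. In both cases $\ell(v)\leq\ell(N)/2$. If $v\neq1$, set $v$ aside
and replace $N'$ by its largest divisor coprime to $v$. Stop if $N'=1$.

In the first case $a$ is a unit modulo the new $N'$. In the second case the new $N'$
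divides $u$, so $a$ is zero modulo $N'$. Earlier answers stay correct. Thus the run
is clean while $N'\neq1$, and so has at most $\tau$ steps, each costing
$\sO(\ell(N))$.

Each $v$ set aside divides the current $N'$ and is coprime to all later values of
$N'$. Hence these $v$, with the final $N'$ if it is not $1$, form a cover of $N$.
Repeat the procedure with each $v$ in place of $N$. The recursion has depth at most
$\log_2\ell(N)$, and the product of the moduli at any one depth divides $N$. The
bound follows.
\end{proof}

Since $A/(w)$ may have nilpotents, an identity which the output satisfies over fields
need not hold in a clean run. We therefore let the program {\em check} the identities
that we need, by testing the difference of their two sides. Such a difference
vanishes modulo every prime factor of $w$, so it is not a unit. As the run is clean,
it is zero in $A/(w)$.

We will apply this to the following known result.

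\begin{theorem}[Storjohann (2000), Chapter 7]\label{smith}
There is a field program with the following property. Given a monic $g\in k[Y]$ of
degree $e\geq1$ over a field $k$, and a matrix $M$ over $k[Y]/(g)$ with at most $\mu$
rows and columns, it finds in $\sO(\mu^\omega e)$ steps invertible $U,V$ such that
$UMV$ is in Smith form, with diagonal entries represented by monic divisors of $g$.
\end{theorem}

Storjohann works over a stable principal ideal ring and counts $\sO(\mu^\omega)$
basic operations. Over $k[Y]/(g)$, each of these reduces to $O(\log 2e)$ products,
divisions and extended gcds of polynomials of degree $O(e)$. Applying the theorem to
$U$ and $V$ also gives their inverses.

\section{Kernels over $A[Y]/(N,g)$}

In this section $g\in A[Y]$ is monic of degree $e\geq1$, $C=A[Y]/(g)$, and $M$ is an
$r\times c$ matrix over $C$. The coefficients of $g$ and $M$ are reduced modulo a
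given modulus $N$. Since $C$ is free over $A$, no modulus is a zero divisor in $C$.
For a modulus $L$, put
$$K_L(M)=\{p\in C^r:pM\in LC^c\},$$
abbreviated to $K_L$. Let $\iota_L(M)$ be the product of the invariant factors of the
torsion $A$--module $C^r/K_L$. This is its cardinality if $A=\Z$, and has degree
equal to its dimension if $A=\F[x]$. Such products are multiplicative in short exact
sequences.

\subsection{The first layer}

We begin by solving the problem modulo a divisor of $N$ which contains all of its
prime factors.

\begin{lemma}\label{layer}
Let $N\neq1$. In $\sO((r+c)^\omega e\,\ell(N))$ operations we can find a divisor $h$
of $N$ such that $N$ divides a power of $h$, together with

(a) an $r\times r$ matrix $Q$ with $K_h(M)=\row{Q}+hC^r$;

(b) a $c\times r$ matrix $W$ with $\row{WM}+hC^c=\row{M}+hC^c$;

(c) the index $\iota_h(M)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{dynamic} to the program of Theorem~\ref{smith}, extended to find
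$U^{-1}$, $V^{-1}$ and the cofactors $a_j'=g/a_j$ of the diagonal entries $a_j$. Let
it check both inverses, that $a_j$ and $a_j'$ are monic, and that
$$UMV=\diag(a_j),\qquad a_ja_j'=g.$$
These statements then hold modulo each member $w$ of a cover of $N$. Put $a_j=g$ and
$a'_j=1$ for $\min(r,c)<j\leq r$.

A monic polynomial is not a zero divisor in $(A/(w))[Y]$, so the annihilator of $a_j$
in $C/wC$ is generated by $a_j'$. Hence the rows of $\diag(a_j')U$ span the kernel of
$M$ modulo $w$. The rows of $UM$ after the $c^{th}$ vanish modulo $w$, so the first
$\min(r,c)$ rows of $U$, padded with zero rows, serve as $W$ modulo $w$. The image of
$M$ modulo $w$ is isomorphic to $\bigoplus_j(A/(w))[Y]/(a_j')$, so
$\iota_w(M)=w^{\sum\delta a_j'}$. Take $h$ to be the product of the cover, and use
the Chinese remainder theorem.
\end{proof}

\subsection{Compression}

The next lemma reduces the choice of generators for $K_L$, however high the prime
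powers in $L$, to a calculation in a single layer.

\begin{lemma}\label{theta}
For any moduli $L$ and $h$, the $C$--linear map
$$\theta:K_L\longrightarrow(C/hC)^{r+c},\qquad\theta(p)=(p,\ pM/L)\bmod h$$
has kernel $hK_L$.
\end{lemma}

\begin{proof}
Clearly $\theta(hK_L)=0$. If $\theta(p)=0$, then $p=hp'$ and $pM=Lhq$ for some vectors
$p',q$. Cancelling $h$ gives $p'M=Lq$, so $p'\in K_L$.
\end{proof}

\begin{definition}
Let $L\mid N$. A matrix $G$ with $r$ columns is {\em complete for $L$} if
$K_L=\row{G}+NK_L$.
\end{definition}

Since $NC^r\subseteq K_L$, we have $N^2C^r\subseteq NK_L$. Thus completeness depends
only on $G$ modulo $N^2$, and we store $G$ in this reduced form. Substituting the
defining equation into itself shows that a complete $G$ satisfies
\begin{equation}\label{square}
K_L=\row{G}+N^2C^r.
\end{equation}
The product $GM$ modulo $N^2$ determines $GM/L$ modulo $N$.

\begin{lemma}\label{compress}
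Let $N\neq1$. Given a matrix $G$ with $r'$ rows which is complete for $L$, we can find
one with $r+c$ rows in $\sO((r'+r+c)^\omega e\,\ell(N))$ operations.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{layer}(b) to the $r'\times(r+c)$ matrix $T=(G\mid GM/L)\bmod N$. This
gives $h$ and an $(r+c)\times r'$ matrix $W$ such that $WT$ and $T$ have the same row
span modulo $h$. We claim that $WG$ is complete for $L$.

Let $\theta$ be as in Lemma~\ref{theta}. As $h\mid N$, we have $\theta(NK_L)=0$, and
so
$$\theta(K_L)=\theta(\row{G})=\theta(\row{WG}).$$
By Lemma~\ref{theta}, $K_L=\row{WG}+hK_L$. By substitution, $K_L=\row{WG}+h^jK_L$ for
every $j$. Taking $j$ with $N\mid h^j$ proves the claim.
\end{proof}

We call $WG$ the {\em compression} of $G$. Next we enlarge $L$.

\begin{lemma}\label{compose}
Let $LL'\mid N$, let $G$ be complete for $L$ with $r'$ rows, and put $M'=GM/L$. If
$K_{L'}(M')=\row{Q}+L'C^{r'}$, then
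$$G'=\begin{pmatrix}Q\\ L'I\end{pmatrix}G$$
is complete for $LL'$. Moreover $\iota_{LL'}(M)=\iota_L(M)\,\iota_{L'}(M')$.
\end{lemma}

\begin{proof}
For $u\in C^{r'}$ we have $uGM=LuM'$. Hence $uG\in K_{LL'}(M)$ if and only if
$u\in K_{L'}(M')$. In particular the rows of $G'$ lie in $K_{LL'}(M)$.

Let $p\in K_{LL'}(M)\subseteq K_L(M)$. By (\ref{square}), $p=uG+N^2v$ for some $u,v$.
Then $uG\in K_{LL'}(M)$, so $u\in K_{L'}(M')$ and $uG\in\row{G'}$. Since
$N^2v\in NK_{LL'}(M)$, the matrix $G'$ is complete for $LL'$.

The map $p\mapsto pM/L\bmod L'$ on $K_L(M)$ has kernel $K_{LL'}(M)$. It vanishes on
$NK_L(M)$, so its image is the row span of $M'$ modulo $L'$. Therefore
$K_L(M)/K_{LL'}(M)\cong C^{r'}/K_{L'}(M')$, which gives the last assertion.
\end{proof}

\subsection{The kernel algorithm}

\begin{algorithm}\label{kernelalg}\rm\ \par
Input: A modulus $N$, a monic $g$ and an $r\times c$ matrix $M$, reduced modulo $N$.

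Output: An $(r+c)\times r$ matrix $G$ with $K_N(M)=\row{G}+NC^r$, and $\iota_N(M)$.

1. If $N=1$, return the zero matrix and $1$.

2. Find $h$, $Q$ and $\iota=\iota_h(M)$ by Lemma~\ref{layer}. Write $N=hN_1N_2$ by
Lemma~\ref{halve}.

3. Put $L=h$ and let $G$ be the compression of $\binom{Q}{hI}$.

4. For $i=1,2$:

\quad(a) compute $M'=GM/L\bmod N_i$;

\quad(b) apply the algorithm to $N_i$, $g\bmod N_i$ and $M'$, obtaining $Q$ and
$\iota'$;

\quad(c) replace $L$ by $LN_i$, $\iota$ by $\iota\iota'$, and $G$ by the compression
of $\binom{Q}{N_iI}G$.

5. Return $G\bmod N$ and $\iota$.
\end{algorithm}

\begin{theorem}\label{kernel}
Algorithm~\ref{kernelalg} is correct. Thus the kernel of an $r\times c$ matrix over
$A[Y]/(N,g)$ has $r+c$ generators. For $N\neq1$, these and the index of the kernel
are found deterministically in
$$\sO((r+c)^\omega e\,\ell(N))$$
operations.
\end{theorem}

\begin{proof}
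We use induction on $\lfloor\ell(N)\rfloor$. The rows of $\binom{Q}{hI}$ span $K_h$.
So after Step 3, $G$ is complete for $L$, has $r+c$ rows, and $\iota=\iota_L(M)$. The
kernel of $M'$ modulo $N_i$ and its index depend only on $g$ and $M'$ modulo $N_i$.
Hence by induction and Lemmas~\ref{compress} and~\ref{compose}, each pass through
Step 4 preserves these properties. At the end $L=N$, so that
$$K_N=\row{G}+NK_N\subseteq\row{G}+NC^r\subseteq K_N.$$

Apart from its two recursive calls, the algorithm applies Lemma~\ref{halve} once and
Lemma~\ref{layer} four times, and forms a bounded number of matrix products over
$C/N^2C$. All matrices have $O(r+c)$ rows and columns, and
$\ell(\iota)\leq re\,\ell(N)$. This work costs $\sO((r+c)^\omega e\,\ell(N))$.

A recursive call has $r+c$ rows and $c$ columns, and $\ell(N_i)\leq\ell(N)/2$. So a
call at depth $j$ with modulus other than $1$ has $j\leq\log_2\ell(N)$, and its matrix
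has $r+jc$ rows and $c$ columns. The product of the moduli at any one depth divides
$N$. Summing over the calls changes the bound only by a power of $\log(2\ell(N))$.
\end{proof}

\begin{example}\rm
We illustrate the lemmas with $A=\F[x]$, $N=x^2$, $g=Y^2$ and $M=(x+Y)$. The column
$G=(Y,x)^T$ is complete for $x$, and $M'=(Y,x+Y)^T$. Modulo $x$, the kernel of $M'$ is
spanned by $(1,-1)$ and $(Y,0)$. Lemma~\ref{compose} gives the non--zero generators
$Y-x$, $xY$ and $x^2$. For $h=x$ and $L=x^2$, their images under $\theta$ are
$(Y,-1)$, $(0,Y)$ and $(0,Y)$. Since $(0,Y)=-Y(Y,-1)$, the single element $Y-x$ is
complete for $x^2$.
\end{example}

\section{EVR sequences}

\subsection{Ideals of $A[Y]$}

For a $1\times1$ matrix, Theorem~\ref{kernel} describes an ideal in the form
$$J=(N,g,p_1,p_2)\subseteq A[Y],$$
where $g$ is monic and $\delta p_1,\delta p_2<\delta g$. For $N\neq1$ we call this a
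{\em presentation} of $J$, allowing $g=1$. It is {\em prepared} if $p_1$ and $p_2$
vanish modulo every prime factor of $N$. In this subsection $\delta g\leq e$, where
$e\geq1$.

\begin{lemma}\label{prepare}
In $\sO(e\,\ell(N))$ operations we can write $N$ as a product of pairwise coprime
moduli $N_i\neq1$, and find a prepared presentation $(N_i,g_i,p_{i1},p_{i2})$ of each
$J+(N_i)$. Modulo any prime factor of $N_i$, $g_i$ is the gcd of $g,p_1,p_2$.
\end{lemma}

\begin{proof}
Over a field, two extended gcds give a monic $\gamma$, a $3\times3$ polynomial matrix
$U$ and its inverse, all of degree $O(e)$, with $U(g,p_1,p_2)^T=(\gamma,0,0)^T$. Let
the program check these properties and apply Lemma~\ref{dynamic}. Let $w$ be the
$i^{th}$ member of the cover and $N_i$ the $w$--part of $N$.

We work in $(A/(N_i))[Y]$, where $w$ is nilpotent. Any lift of $U$ is invertible, so
the entries of $(q,q_1,q_2)^T=U(g,p_1,p_2)^T$ generate the image of $J$. Also
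$q\equiv\gamma$ and $q_1\equiv q_2\equiv0\bmod w$.

We now replace $q$ by a monic associate, using Hensel lifting ({\em cf.} Musser
(1975)). Let $g^*$ be a monic lift of $\gamma$, and divide: $q=ug^*+\rho$. Then
$u\equiv1\bmod w$, so $u$ is a unit, and $\rho\equiv0\bmod w^k$ for some $k\geq1$. Let
$\varepsilon$ be the remainder of $u^{-1}\rho$ on division by $g^*$, so that
$\rho-u\varepsilon=vg^*$ for some $v$. Both $\varepsilon$ and $v$ vanish modulo $w^k$,
and
$$q=(u+v)(g^*+\varepsilon)-v\varepsilon.$$
So replacing $g^*$ by $g^*+\varepsilon$ doubles $k$. After $O(\log2\ell(N))$ rounds,
$\rho=0$. In each round $u^{-1}$ is needed only modulo $g^*$, and is the product of
the first $O(\log2\ell(N))$ factors $1+(1-u)^{2^j}$, $j\geq0$. Take $g_i$ to be the
final $g^*$, and $p_{i1},p_{i2}$ the remainders of $q_1,q_2$ on division by $g_i$.
\end{proof}

Since $N\in J$ and the $N_i$ are pairwise coprime, $J=\bigcap_i(J+(N_i))$.

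\begin{corollary}\label{monic}
A monic element of $J$ of least degree can be found in $\sO(e\,\ell(N))$ operations.
\end{corollary}

\begin{proof}
Let $e'=\max\delta g_i$. A monic polynomial of degree $e'$ which is congruent to
$Y^{e'-\delta g_i}g_i$ modulo each $N_i$ lies in $J$. Conversely, a monic element of
$J$ is divisible by $g_i$ modulo a prime factor of $N_i$, so its degree is at least
$e'$.
\end{proof}

For $j\geq0$, the coefficients of $Y^j$ in the elements of $J$ of degree at most $j$
form an ideal of $A$. Let the modulus $\lambda_j(J)$ generate it; then
$\lambda_{j+1}\mid\lambda_j\mid N$. A {\em minimal Gr\"obner basis} of $J$ consists of
one element of degree $j$ and leading coefficient $\lambda_j$ for $j=0$, and for each
$j\geq1$ with $\lambda_j\neq\lambda_{j-1}$. For $A=\F[x]$ this is the usual notion for
the lexicographic order with $Y>x$; for $A=\Z$ it is a minimal strong Gr\"obner basis.
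Its cardinality $t$ is at most $\min(e,\ell(N))+1$.

\begin{proposition}\label{groebner}
A minimal Gr\"obner basis of $J$ can be found in $\sO(te\,\ell(N))$ operations.
\end{proposition}

\begin{proof}
We build a tree of presentations $J_\nu=(N_\nu,g_\nu,p_{\nu1},p_{\nu2})$ with root
$J$, and call $\delta g_\nu$ the degree of the node $\nu$. Let $z_\nu$ be the gcd of
$N_\nu$ and all coefficients of $p_{\nu1},p_{\nu2}$, and put
$$J'_\nu=(N_\nu/z_\nu,\ g_\nu,\ p_{\nu1}/z_\nu,\ p_{\nu2}/z_\nu).$$
If $z_\nu=N_\nu$, then $\nu$ is a leaf. Otherwise its children are the presentations
which Lemma~\ref{prepare} gives for $J'_\nu$. The last two generators of $J_\nu'$ do
not both vanish modulo any prime factor of $N_\nu/z_\nu$. Hence each child $\mu$ has
smaller degree than $\nu$. Also $z_\mu\neq1$, since the child is prepared.

Fix $j$. The {\em frontier} of the subtree with root $\nu$ consists of its nodes of
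degree at most $j$ having no proper ancestor of degree at most $j$ in that subtree.
Their moduli are pairwise coprime. So there is a monic $B$ of degree $j$ with
$$B\equiv Y^{j-\delta g_\mu}g_\mu\bmod N_\mu\quad\mbox{for every frontier node }\mu.$$
We claim that $\lambda_j(J_\nu)$ is the product of the $z_\mu$ over the nodes $\mu$ of
the subtree of degree greater than $j$, and that $\lambda_j(J_\nu)B\in J_\nu$ for
every such $B$.

If $\delta g_\nu\leq j$, then $\lambda_j(J_\nu)=1$ and $B\in(N_\nu,g_\nu)$, as
claimed. Suppose that $\delta g_\nu>j$ and that the claim holds for the children. We
have $J_\nu=(g_\nu)+z_\nu J'_\nu$ and $g_\nu\in J_\nu'$. Taking remainders on division
by $g_\nu$ shows that the elements of $J_\nu$ of degree at most $j$ are exactly
$z_\nu$ times those of $J'_\nu$. Now $J'_\nu$ is the intersection of the ideals
$J_\mu$ of the children, or the whole ring if $\nu$ is a leaf. Let $\lambda$ be the
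product of the pairwise coprime $\lambda_j(J_\mu)$. Then
$\lambda\mid\lambda_j(J'_\nu)$, and $\lambda B\in J_\nu'$ by induction. So
$\lambda_j(J_\nu')=\lambda$, and the claim follows.

In particular $\lambda_{j-1}(J)/\lambda_j(J)$ is the product of the $z_\mu$ over the
nodes of degree $j$. Thus the degree of any node other than the root is one of the $t$
degrees occurring in the basis, and the tree has depth at most $t$. The product of the
moduli at any one depth divides $N$, so the tree has at most $(t+1)\ell(N)$ nodes and
costs $\sO(te\,\ell(N))$. Each of the $t$ elements $\lambda_j(J)B$ is then found by
Chinese remaindering in $\sO(e\,\ell(N))$ operations.
\end{proof}

\subsection{$1$--D sequences}

Here the variable acting on a sequence is written $Y$, and we identify an ideal of
$(A/(N))[Y]$ with its preimage in $A[Y]$.

\begin{theorem}\label{oneD}
Let $N\neq1$ and let $s$ be a non--zero $1$--D sequence over $A/(N)$ which has a monic
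characteristic polynomial of degree at most $e$. Given $e$ and the first
$e(3+2\lfloor\log_2\ell(N)\rfloor)$ terms of $s$, we can compute

(a) a monic $g\in\Ann(s)$ of least degree, and $p_1,p_2$ with
$\Ann(s)=(N,g,p_1,p_2)$, in $\sO(e\,\ell(N))$ operations;

(b) a minimal Gr\"obner basis of $\Ann(s)$, with $t$ elements, in $\sO(te\,\ell(N))$
operations.

If a monic characteristic polynomial of degree at most $e$ is given, $e$ terms
suffice.
\end{theorem}

\begin{proof}
Suppose first that some monic $g\in\Ann(s)$ is known. Compute $\beta$ from $\delta g$
terms. By Proposition~\ref{quotient}, $\Ann(s)/(N,g)$ is the kernel of the $1\times1$
matrix $(\beta)$ over $A[Y]/(N,g)$. So Theorem~\ref{kernel} gives a presentation of
$\Ann(s)$, and Corollary~\ref{monic} gives a monic element of least degree. Repeating
the kernel calculation with that element gives (a), and Proposition~\ref{groebner}
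gives (b).

It remains to find a monic characteristic polynomial of degree $e$. We do this
recursively, for any sequence (possibly zero) which has one. Over a field, the minimal
polynomial is found from $2e$ terms in $\sO(e)$ steps (von zur Gathen \& Gerhard
(2013), Section 12.3). Multiply it by a power of $Y$ to get a monic $g_0$ of degree
$e$, and let the program check that the first $e$ terms of $g_0\circ s$ vanish. By
Lemma~\ref{dynamic} and Chinese remaindering, we obtain such a $g_0$ modulo the
product $h$ of a cover of $N$. Since $g_0\circ s$ satisfies a monic recurrence of
order $e$, it vanishes identically modulo $h$.

Write $N=hN_1N_2$ by Lemma~\ref{halve}. The sequence $s'=(g_0\circ s)/h$ over
$A/(N_1N_2)$ is annihilated by every characteristic polynomial of $s$. Recursively
find $g_1$ for $s'$ modulo $N_1$, and then $g_2$ for the sequence $(g_1\circ s')/N_1$
modulo $N_2$; take $g_i=1$ if $N_i=1$. Then $g_0g_1g_2\in\Ann(s)$ is monic, of degree
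between $e$ and $3e$. From it, the first paragraph finds a monic element of least
degree, which is at most $e$. Multiply this by a power of $Y$ to obtain degree $e$.

A call uses at most $3e$ terms directly. It loses at most $2e$ terms in forming the
input to a recursive call, where $\ell(N)$ is at least halved. So the stated number of
terms suffices. Each depth of the recursion costs $\sO(e\,\ell(N))$.
\end{proof}

\subsection{A basis for Ann(s)}

We can now evaluate the ideal quotient of Proposition~\ref{quotient}.

\begin{theorem}\label{main}
Let $s$ be an $n$--D sequence over $R$. For $1\leq i\leq n$, let
$f_i\in\Ann(s)\cap R[X_i]$ be monic of degree $d_i\geq1$, and put $D=\prod d_i$.
Suppose that either

(a) $R$ is a field, $n\geq2$ and $m=D/(d_1d_2)$, or

(b) $R=\Z/N\Z$ with $N\geq2$, $n\geq1$ and $m=D/d_1$.

\noindent Then there are $p_1,\ldots,p_{2m}\in P_n$, with $\delta_ip_j<d_i$ for all
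$i,j$, such that
$$\Ann(s)=(f_1,\ldots,f_n,\ p_1,\ldots,p_{2m}).$$
They can be computed deterministically from the $f_i$ and the $D$ terms of $s$ in the
box. The cost is
$$\sO(m^\omega d_1d_2+nD)\ \mbox{ operations in $R$ in case (a),}$$
$$\sO((m^\omega d_1+nD)\log N)\ \mbox{ bit operations in case (b).}$$
The same calculation gives the dimension, respectively the cardinality, of
$P_n/\Ann(s)$.
\end{theorem}

\begin{proof}
In case (a), take $A=R[X_1]$, $N=f_1$, $Y=X_2$ and $g=f_2$. In case (b), take $A=\Z$,
$Y=X_1$ and $g$ a monic lift of $f_1$. In both cases $E=P_n/(f_1,\ldots,f_n)$ is free
of rank $m$ over $A[Y]/(N,g)$. A basis consists of the monomials in the remaining
variables $X_i$ with exponents less than $d_i$.

Let $M$ be the $m\times m$ matrix of multiplication by $\beta$ on $E$. Its first row
is $\beta$, which costs $\sO(nD)$ operations in $R$. Every other row comes from an
earlier one by multiplying by some $X_i$ and reducing modulo $f_i$, at a cost of
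$O(D)$. So the remaining rows cost $O(mD)$ operations in $R$, which is within the
stated bound as $\omega>2$.

By Proposition~\ref{quotient}, the kernel of $M$ is $\Ann(s)/(f_1,\ldots,f_n)$.
Theorem~\ref{kernel}, with $r=c=m$, gives $2m$ generators of this kernel as a module
over $A[Y]/(N,g)$, and hence as an ideal. Finally
$P_n/\Ann(s)\cong C^m/K_N(M)$, whose size is given by $\iota_N(M)$.
\end{proof}

The variables may be numbered so that $d_1$ and $d_2$ are the largest degrees. Over a
field we need not know the $f_i$ in advance. Let $\gamma_i$ be the monic generator of
$\Ann(s)\cap\F[X_i]$.

\begin{algorithm}\label{basis}\rm({\em cf.} Norton (1995), Algorithm 4.22).

Input: A non--zero EVR sequence $s$ over $\F$, $n\geq2$, and bounds
$d_i\geq\delta_i\gamma_i$.

Output: A basis for $\Ann(s)$ with at most $n+2D/(d_1d_2)$ elements.

1. For each $i$, consider the $D/d_i$ one--dimensional sections of $s$ which are
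parallel to the $i^{th}$ axis and meet the box. Find the minimal polynomial of each
from $2d_i$ terms. Their least common multiple is $\gamma_i$.

2. Taking $f_i=\gamma_i$, compute $\beta$ and the matrix $M$ of Theorem~\ref{main}.

3. Apply Algorithm~\ref{kernelalg} to $M$. Return the $\gamma_i$ and the polynomials
corresponding to the rows found.
\end{algorithm}

Step 1 is Norton (1995), Theorem 4.16. Indeed, if $p\in\F[X_i]$ annihilates these
sections, then $p\circ s$ vanishes on the box and is annihilated by every $\gamma_j$,
so it is zero. Each minimal polynomial divides $\gamma_i$, so each section costs
$\sO(d_i)$ and Step 1 costs $\sO(nD)$. Thus the bound of Theorem~\ref{main}(a) holds
for the whole of Algorithm~\ref{basis}, which reads at most $(n+1)D$ terms.

Combining this with Proposition~\ref{groebner}, we have:

\begin{corollary}\label{twoD}
Let $s$ be a non--zero $2$--D EVR sequence over any field, and let bounds
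$d_i\geq\delta_i\gamma_i$ be given. A basis for $\Ann(s)$ with four elements, and the
dimension of $P_2/\Ann(s)$, can be found from $3d_1d_2$ terms in $\sO(d_1d_2)$
operations. A minimal lexicographic Gr\"obner basis can be found in $\sO(td_1d_2)$
operations, where $t\leq\min(d_1,d_2)+1$ is its cardinality.
\end{corollary}

We finish by showing that for fixed $n$, the number $2m$ in Theorem~\ref{main}(a) can
be improved by at most a constant factor. The example is an instance of the
compressed algebras of Iarrobino (1984).

\begin{proposition}\label{sharp}
Let $n\geq2$, let $d\geq3$ be odd and put $m=d^{n-2}$. There is an $n$--D sequence $s$
over $\mathbb{Q}$ with $X_1^d,\ldots,X_n^d\in\Ann(s)$ such that every basis of
$\Ann(s)$ has at least $m/(2^{n-2}(n-2)!)$ elements.
\end{proposition}

\begin{proof}
Write $d=2k+1$. For $a\geq0$, put $s_{-a}=\prod_i(a_i+1)^{-1}$ if $\sum a_i=2k$, and
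$s_{-a}=0$ otherwise. Then $\Ann(s)$ is homogeneous and contains every $X_i^d$. For a
non--zero form $p$ of degree $k$,
$$(p^2\circ s)_0=\int_{[0,1]^n}p^2>0.$$
So $\Ann(s)$ contains no non--zero form of degree $k$, and hence none of smaller
degree. Every basis therefore has at least as many elements as the dimension of the
space of forms of degree $k+1$ in $\Ann(s)$.

If $p$ is a form of degree $k+1$, then $p\circ s$ is supported on the indices $-a$ with
$\sum a_i=k-1$. So that dimension is at least
$$\binom{n+k}{n-1}-\binom{n+k-2}{n-1}\ \geq\ \binom{n+k-1}{n-2}\ \geq\
\frac{(d/2)^{n-2}}{(n-2)!},$$
as required.
\end{proof}

\begin{remark}\rm
(i) Written densely, the $p_j$ of Theorem~\ref{main}(a) have $2m^2d_1d_2$
coefficients. For fixed $n$, the cost exceeds this by a factor $\sO(m^{\omega-2})$.

(ii) For $q$ sequences annihilated by the same $f_i$, place their matrices side by
side. Theorem~\ref{kernel}, with $r=m$ and $c=qm$, then gives $(q+1)m$ generators,
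besides the $f_i$, of the intersection of their characteristic ideals.

(iii) Taking $N=x^d$ and $g=Y^e$ in Theorem~\ref{kernel} gives generators for the
bivariate Pad\'e approximants of an $r\times c$ matrix at order $(d,e)$, in
$\sO((r+c)^\omega de)$ operations. Naldi \& Neiger (2020) compute a Gr\"obner basis of
this module, at greater cost.

(iv) For equal degrees and $\omega<2.38$, our bound is $o(D^2)$ when $2\leq n\leq7$.
For much larger $n$, randomised black--box methods such as those of Eberly
{\em et al.} (2007) may be faster.
\end{remark}

\begin{center}{\bf References}\end{center}

Beckermann, B., Labahn, G. (1994). A uniform approach for the fast computation of
matrix--type Pad\'e approximants. {\em SIAM J. Matrix Anal. Appl.} {\bf 15}, 804--823.

Berthomieu, J., Boyer, B., Faug\`ere, J.-C. (2017). Linear algebra for computing
Gr\"obner bases of linear recursive multidimensional sequences.
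{\em J. Symbolic Computation} {\bf 83}, 36--67.

Berthomieu, J., Faug\`ere, J.-C. (2022). Polynomial--division--based algorithms for
computing linear recurrence relations. {\em J. Symbolic Computation} {\bf 109}.
arXiv:2107.02582.

Chabanne, H., Norton, G.H. (1994). The $n$--dimensional key equation and a decoding
application. {\em IEEE Trans. Information Theory} {\bf 40}, 200--203.

Coppersmith, D., Winograd, S. (1990). Matrix multiplication via arithmetic
progressions. {\em J. Symbolic Computation} {\bf 9}, 251--280.

Dahan, X. (2022). Lexicographic Gr\"obner bases of bivariate polynomials modulo a
univariate one. {\em J. Symbolic Computation} {\bf 110}. arXiv:2010.14775.

Dahan, X. (2024). Faster bivariate lexicographic Gr\"obner bases modulo $x^k$.
{\em CEUR Workshop Proceedings} {\bf 3754}.

Della Dora, J., Dicrescenzo, C., Duval, D. (1985). About a new method for computing
in algebraic number fields. {\em Proc. EUROCAL '85}. LNCS {\bf 204}, 289--290. Springer.

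Eberly, W., Giesbrecht, M., Giorgi, P., Storjohann, A., Villard, G. (2007). Faster
inversion and other black box matrix computations using efficient block projections.
{\em Proc. ISSAC 2007}, 143--150.

Fitzpatrick, P., Norton, G.H. (1990). Finding a basis for the characteristic ideal of
an $n$--dimensional linear recurring sequence. {\em IEEE Trans. Information Theory}
{\bf 36}, 1480--1487.

von zur Gathen, J., Gerhard, J. (2013). {\em Modern Computer Algebra, 3rd Edition}.
Cambridge University Press.

van der Hoeven, J., Lecerf, G. (2020). Directed evaluation. {\em J. Complexity}
{\bf 60}.

Hyun, S.G., Neiger, V., Schost, \'E. (2021). Algorithms for linearly recurrent
sequences of truncated polynomials. {\em Proc. ISSAC 2021}. arXiv:2102.03583.

Iarrobino, A. (1984). Compressed algebras: Artin algebras having given socle degrees
and maximal length. {\em Trans. Amer. Math. Soc.} {\bf 285}, 337--378.

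Khichane, S., Neiger, V. (2026). Matrices with displacement structure: a deterministic
approach for linear systems and nullspace bases. arXiv:2603.02425.

Kurakin, V.L. (1998). The Berlekamp--Massey algorithm over finite rings, modules, and
bimodules. {\em Discrete Math. Appl.} {\bf 8}, 441--474.

Lazard, D. (1985). Ideal bases and primary decomposition: case of two variables.
{\em J. Symbolic Computation} {\bf 1}, 261--270.

Moroz, G., Schost, \'E. (2016). A fast algorithm for computing the truncated
resultant. {\em Proc. ISSAC 2016}. arXiv:1609.04259.

Mourrain, B. (2017). Fast algorithm for border bases of Artinian Gorenstein algebras.
{\em Proc. ISSAC 2017}. arXiv:1705.01328.

Musser, D.R. (1975). Multivariate polynomial factorization. {\em J. ACM} {\bf 22},
291--308.

Naldi, S., Neiger, V. (2020). A divide--and--conquer algorithm for computing Gr\"obner
bases of syzygies in finite dimension. {\em Proc. ISSAC 2020}. arXiv:2002.06404.

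Neiger, V., Schost, \'E. (2020). Computing syzygies in finite dimension using fast
linear algebra. {\em J. Complexity} {\bf 60}. arXiv:1912.01848.

Neiger, V., Vu, T.X. (2017). Computing canonical bases of modules of univariate
relations. {\em Proc. ISSAC 2017}. arXiv:1705.10649.

Norton, G.H. (1995). On $n$--dimensional sequences. I. {\em J. Symbolic Computation}
{\bf 20}, 71--92. arXiv:2405.04022.

Rahkooy, H. (2024). On recurrence relations of multi--dimensional sequences.
arXiv:2410.17208.

Reeds, J.A., Sloane, N.J.A. (1985). Shift--register synthesis (modulo $m$).
{\em SIAM J. Computing} {\bf 14}, 505--513.

Sakata, S. (1988). Finding a minimal set of linear recurring relations capable of
generating a given finite two--dimensional array. {\em J. Symbolic Computation}
{\bf 5}, 321--337.

Sakata, S. (1990). Extension of the Berlekamp--Massey algorithm to $n$ dimensions.
{\em Information and Computation} {\bf 84}, 207--239.

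Storjohann, A. (2000). {\em Algorithms for Matrix Canonical Forms}. Dissertation
No.~13922, ETH Z\"urich.

Szekeres, G. (1952). A canonical basis for the ideals of a polynomial domain.
{\em Amer. Math. Monthly} {\bf 59}, 379--386.

\end{document}
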